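# A short proof for circular pattern matching with $k$ mismatches

Claude

*Autonomous unpublished manuscript*

**Abstract.** Charalampopoulos et al. proved that circular pattern matching with $k$ mismatches can be solved in $O(\min(nk,\ n+\frac nm k^4))$ time and $O(m)$ space. We give a short proof whose only string data structure is a suffix array with longest-common-prefix queries. We take samples from the text rather than the pattern, and treat a sample as periodic only if its period is $O(m/k^2)$. A single periodic sample then accounts for all occurrences. A brief addendum lowers $k^4$ to $k^3$, which matches the best known bound.

## 1. Introduction

We are given a pattern $P$ of length $m$, a text $T$ of length $n\ge m$, and an integer $k\ge1$. The **$k$-CPM problem** asks for all positions $p$ such that $T[p..p+m)$ is at Hamming distance at most $k$ from some rotation of $P$. As in [1], we work on a word RAM, letters are integers bounded by $n^{O(1)}$, and space means working space. We reprove the main theorem of [1].

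**Theorem 1.** *The $k$-CPM problem can be solved deterministically in $O(\min(nk,\ n+\frac nm k^4))$ time and $O(m)$ space.*

Section 5 strengthens this.

**Theorem 2.** *Theorem 1 holds with $k^3$ in place of $k^4$.*

For arbitrary word-sized letters, the same time bounds hold in expectation.

### Previous proofs

The proof of Theorem 1 in [1] passes through six auxiliary problems. It uses a data structure for internal pattern matching, runs of sample occurrences, the Fine–Wilf lemma, and unions of "interval chains" computed as unions of rectangles. This gives exponent 5, which a marking argument then reduces to 4.

To our knowledge, the best bound of this form is $O(n+\frac nm k^3)$, from the full version of [2]. The conference version has an extra factor $\log\log k$. That paper also decides whether an occurrence exists in $O(n+\frac nm k^2\log k/\log\log k)$ time. Its proofs build on the $k$-mismatch algorithm, the structure theorem and the repetitive regions of Charalampopoulos, Kociumaka and Wellnitz [3]. Recent work [4] treats the online small-space setting, with $\mathrm{poly}(k)$ time per letter.

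### What is new

The time bounds are known, and our contribution is the proof. Our proof of Theorem 1 uses none of the tools listed above. Three choices make this possible.

1. **Samples come from the text.** We take them from a part shared by all the windows under consideration, so no occurrence cuts a sample.
2. **A periodic sample repeats its period $\Omega(k)$ times.** Its phase can then be recognized despite $k$ mismatches. One such sample serves every occurrence, whether or not it is matched exactly.
3. **The rotations also share a common part.** This fixes a single phase for all the occurrences that we do not verify directly. One sliding-window pass finds them.

We keep several ideas from [1]: cutting the text into pieces, the split into periodic and non-periodic samples, the alphabet reduction, and the verification routine of Lemma 3, which is a form of their Anchor-Match. We also follow [1], and through it Bringmann, Künnemann and Wellnitz [5], in asking whether two deviations from a period are aligned.

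## 2. Setup

Positions start at 0, and intervals are sets of integers. We assume $k<m$, since otherwise every position is an occurrence.

### The standard index

For a string of length $O(m)$ with letters in $[0,O(m)]$, one can build the following in $O(m)$ time and space [7, 8, 9]: the suffix array, its inverse, and a structure that returns in $O(1)$ time the length of the longest common prefix, or suffix, of two fragments. We use two consequences.

* **Listing mismatches** [6]. The mismatches between two aligned fragments can be listed from any position, leftwards or rightwards, in $O(1)$ time each. In particular, we can test in $O(1)$ time whether a fragment has a given period.
* **Listing occurrences.** The exact occurrences of a fragment can be listed in $O(1)$ time each. They form a range of the suffix array around the suffix that starts at the fragment itself.

### Reduction to two short strings

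Let $c=\lfloor m/2\rfloor$. The rotations of $P$ are the length-$m$ fragments of $PP$ that start in $[0,m)$. Split these starting positions into at most two groups, each of at most $c+1$ consecutive positions. Likewise split the starting positions $[0,n-m]$ of $T$ into $O(n/m)$ such groups.

We process the groups of $T$ one at a time, each against both groups of rotations. It therefore suffices to solve the following problem in $O(\min(mk,\ m+k^4))$ time and $O(m)$ space.

> We are given a fragment $U$ of $T$ and a fragment $V$ of $PP$, with $m\le |U|,|V|\le m+c$. A *window* of a string is an interval $W_p=[p,p+m)$ of its positions. A pair $(p,s)$ is a **match** with **shift** $s$ if $W_p$ is a window of $U$, $W_{p+s}$ is a window of $V$, and $U[i]\ne V[i+s]$ for at most $k$ positions $i\in W_p$. Mark exactly those $p$ for which some $(p,s)$ is a match.

Every match has $|s|\le c$. Every window of either string contains the **core** $[c,m)$, which has length at least $m/2$.

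### The alphabet

We build the index on $UV$ after renaming letters as in [1]. If $m>\sqrt n$, radix sort replaces the letters of $UV$ by their ranks in $O(m)$ time.

Otherwise we build, once, a dictionary of the letters of $P$ with $O(m)$ space and $O(1)$ lookup time. This takes $O(m(\log\log m)^2)\subseteq O(n)$ deterministic time [10]. We number the letters of $P$ and give all other letters one common new number, which preserves all matches. For arbitrary word-sized letters we always use such a dictionary, built in $O(m)$ expected time [11].

## 3. Checking one shift

**Lemma 3.** *Given $s$, the set $\{p:(p,s)\text{ is a match}\}$ can be computed in $O(k)$ time, as a union of at most $k+1$ intervals.*

*Proof.* Let $[\alpha,\beta)$ be the set of $i$ for which both $U[i]$ and $V[i+s]$ exist. If it does not contain $c$, there is no match with shift $s$. Otherwise, list the mismatches outwards from $c$:

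* $\ell_0,\dots,\ell_k$ are the first $k+1$ to the left of $c$, padded with $\alpha-1$ if there are too few;
* $r_0,\dots,r_k$ are the first $k+1$ at or to the right of $c$, padded with $\beta$.

If $W_p$ lies strictly between $\ell_t$ and $r_{k-t}$ for some $t\in[0,k]$, then $(p,s)$ is a match. Conversely, the window of a match contains $c$, so it lies strictly between $\ell_t$ and $r_{k-t}$, where $t$ is its number of mismatches left of $c$. The answer is therefore $\bigcup_{t=0}^k(\ell_t,\ r_{k-t}-m]$. ∎

To **check** $s$ means to mark these intervals. Marking a nonempty interval takes $O(1)$ time: an array of size $O(m)$ keeps, for each left endpoint, the largest right endpoint seen. One final left-to-right pass computes the union.

Checking every $s\in[-c,c]$ solves the problem in $O(mk)$ time and $O(m)$ space. This proves the $O(nk)$ bound.

## 4. Checking only $O(k^3)$ shifts

If $m<32k^2$, checking all shifts takes $O(k^3)$ time. Otherwise set
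$$\tau=\Big\lfloor \frac{m}{32k^2}\Big\rfloor=\Theta(m/k^2),\qquad h=4k\tau=\Theta(m/k).$$

Choose $2k$ disjoint fragments of $U$ inside the core, each of length $2h$, and call them **samples**. There is room for them because $4kh=16k^2\tau\le m/2$. Test every sample for every period $q\le\tau$. This takes $O(k\tau)\subseteq O(m)$ time.

### Case 1: no sample has a period at most $\tau$

Two occurrences of a sample at distance $d\le\tau$ would give it period $d$. So each sample occurs $O(m/\tau)=O(k^2)$ times in $UV$. List these occurrences. Whenever the sample starting at position $i$ of $U$ occurs at position $j$ of $V$, check the shift $j-i$.

This makes $O(k^3)$ checks. In any match, at least $k\ge1$ of the $2k$ samples contain no mismatch, so its shift is checked.

### Case 2: some sample has smallest period $q\le\tau$

Fix one such sample, and let $S=[\sigma,\sigma+2h)$ be its set of positions. Let $Z$ be the two-way infinite string of period $q$ that agrees with $U$ on $S$. We record where $U$ and $V$ deviate from $Z$. For $V$ this depends on a **phase** $\varphi\in[0,q)$:
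$$A=\{i: U[i]\ne Z[i]\},\qquad B_\varphi=\{j: V[j]\ne Z[j-\varphi]\}.$$
Note that $A\cap S=\emptyset$.

For a set $X$ of integers, let $N(X,z)$ consist of the $2k$ largest elements of $X$ below $z$ and the $2k$ smallest elements at or above $z$. If a side has fewer elements, take them all. After indexing the concatenation of $U$, $V$ and $Z[-m..2m)$, we can compute $N(A,z)$ or $N(B_\varphi,z)$ in $O(k)$ time by listing mismatches.

A **block** is an interval $[g,g+h)$ of positions of $V$ with $g$ divisible by $h$. There are $O(k)$ blocks, and any $2h$ consecutive positions of $V$ contain one. Fix a block $G_0$ inside the core. We say that a phase $\varphi$ **fits** a block $G$ if $|B_\varphi\cap G|<2k$.

**Lemma 4.** *At most one phase fits each block.*

*Proof.* Let $0\le\varphi<\psi<q$. The strings $j\mapsto Z[j-\varphi]$ and $j\mapsto Z[j-\psi]$ are distinct, since otherwise the sample would have period $\psi-\varphi<q$. Both have period $q$, so they differ somewhere in any $q$ consecutive positions. Hence they differ in at least $\lfloor h/q\rfloor\ge4k$ positions of the block. Each of these positions lies in $B_\varphi\cup B_\psi$, so the two phases cannot both fit. ∎

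**The algorithm** has two steps.

1. Compute $I=N(A,\sigma)$. For every block $G=[g,g+h)$ and every phase $\varphi$, compute $J=N(B_\varphi,g)$. If $\varphi$ fits $G$, check the shift $j-i$ for every $(i,j)\in I\times J$.
2. If a phase $\varphi$ fits $G_0$, mark the start $p$ of every window of $U$ that satisfies
$$|A\cap W_p|\ +\min_{x\,\equiv\, p+\varphi\ (\mathrm{mod}\ q)}|B_\varphi\cap W_x|\ \le\ k. \tag{1}$$
Here $W_x$ ranges over the windows of $V$, and an empty minimum is $\infty$.

**Cost.** Computing all the sets $J$ takes $O(k\cdot q\cdot k)\subseteq O(m)$ time. Each $J$ also tells us whether $\varphi$ fits $G$, since this is equivalent to $|J\cap G|<2k$. By Lemma 4, each block causes at most $(4k)^2$ checks, so Step 1 makes $O(k^3)$ checks.

Step 2 runs for at most one phase and takes $O(m)$ time. We compute all the counts in (1) with a sliding window, and tabulate the minimum for each residue modulo $q$.

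**Lemma 5.** *The algorithm marks $p$ if and only if some $(p,s)$ is a match.*

*Proof.* Checks mark only correct positions, by Lemma 3. Suppose Step 2 marks $p$, and let $x$ attain the minimum in (1). Since $x-\varphi\equiv p\pmod q$, the two terms of (1) are the Hamming distances of $U[p..p+m)$ and $V[x..x+m)$ from the same string $Z[p..p+m)$. By the triangle inequality, $(p,x-p)$ is a match.

Conversely, let $(p,s)$ be a match and let $\varphi=s\bmod q$. Put
$$A'=A\cap W_p,\qquad B'=(B_\varphi-s)\cap W_p=\{i\in W_p: V[i+s]\ne Z[i]\}.$$
A position in exactly one of these two sets is a mismatch, so
$$|A'\,\triangle\, B'|\le k. \tag{2}$$

*Suppose $A'\cap B'=\emptyset$.* Then (2) says that $|A\cap W_p|+|B_\varphi\cap W_{p+s}|\le k$. The window $W_{p+s}$ contains $G_0$, so $\varphi$ fits $G_0$, and Step 2 marks $p$.

*Suppose $A'\cap B'\ne\emptyset$.* The interval $S+s\subseteq W_{p+s}$ contains a block $G=[g,g+h)$. Since $A\cap S=\emptyset$, inequality (2) gives $|B'\cap S|\le k$. Hence $\varphi$ fits $G$. Let $z=g-s\in S$. Using $A\cap S=\emptyset$ again, we have $N(A,z)=N(A,\sigma)=I$.

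Take an element $i\in A'\cap B'$ nearest to $z$. Consider the elements of $A\cup(B_\varphi-s)$ that are on the same side of $z$ as $i$ and are nearer to $z$. They lie in $W_p$, because $z$ and $i$ do. They are not in $A'\cap B'$, by the choice of $i$. So by (2) there are at most $k<2k$ of them.

It follows that $i\in N(A,z)=I$ and $i+s\in N(B_\varphi,g)$. Step 1 therefore checks the shift $(i+s)-i=s$, which marks $p$. ∎

**Proof of Theorem 1.** In both cases we make $O(k^3)$ checks, each in $O(k)$ time, and spend $O(m+k^3)$ further time. Each shift is checked as soon as it is generated, so the space is $O(m)$. Run either this algorithm or the one from Section 3, whichever has the smaller bound. Summing over the $O(n/m)$ pairs $(U,V)$ gives the theorem. ∎

## 5. Addendum: from $k^4$ to $k^3$

This section is not needed for Theorem 1. It applies the standard voting argument, which [1] uses to pass from $k^5$ to $k^4$.

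**Proof of Theorem 2.** In Cases 1 and 2, replace each check of a shift $s$ by a *vote* for $s$. Count the votes in an array indexed by $[-c,c]$, and ignore other shifts. Leave Step 2 unchanged. Then check

* every shift with at least $k$ votes, and
* in Case 2, every shift that received a vote from the block $G_0$.

There are $O(k^3)$ votes, and $O(k^2)$ of them come from $G_0$. So we make $O(k^2)$ checks, and use $O(m+k^3)$ time and $O(m)$ space. It remains to show that $p$ is still marked for every match $(p,s)$.

In Case 1, at least $k$ samples contain no mismatch, and each of them votes for $s$.

In Case 2, keep the notation from the proof of Lemma 5 and let $t=|A'\cap B'|$.

* If $t=0$, Step 2 marks $p$ as before.
* If $t\ge k$, take the $k$ elements of $A'\cap B'$ nearest to $z$. On its side of $z$, each such $i$ is preceded by at most $k-1$ elements of $A'\cap B'$ and at most $k$ elements of $A'\triangle B'$. So $i\in I$ and $i+s\in N(B_\varphi,g)$. The block $G$ thus gives $s$ at least $k$ votes.
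* If $0<t<k$, then $|A'|,|B'|<2k$ by (2). Since $G_0=[g_0,g_0+h)$ lies in $W_{p+s}$, the phase $\varphi$ fits $G_0$, and $B'+s\subseteq N(B_\varphi,g_0)$. Since $\sigma\in W_p$, also $A'\subseteq I$. So any element of $A'\cap B'$ gives $s$ a vote from $G_0$. ∎

The algorithms can also report a witnessing rotation for each position within the same bounds. It suffices to store the shift with each marked interval, and a minimizing $x$ with each minimum in (1).
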